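\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\sym}{_{\mathrm{sym}}}
\newcommand{\skw}{_{\mathrm{skw}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Analysis of viscoelastoplastic flows without regularization:\\ a sharp threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

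\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the three-dimensional model of geodynamics for an incompressible Maxwell fluid with Zaremba--Jaumann rate and von Mises yield condition, with neither stress diffusion nor a Stokes viscosity. We show that the classical ellipticity criterion for shear bands decides uniqueness for the full nonlinear problem. If the middle eigenvalue of the stress exceeds an explicit threshold in modulus wherever the material yields, then a solution with Lipschitz stress is unique and stable among all solutions with Lipschitz velocity. Below the threshold, we construct uncountably many solutions with Lipschitz velocity from smooth data under plastic loading. They satisfy the flow rule almost everywhere and the energy balance with equality. In particular, weak-strong uniqueness fails in every bounded domain, however small the yield stress is, and stability fails at every smooth flow with a single point of plastic loading below the threshold. The construction is a convex integration in the space of material histories.
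\end{abstract}

\tableofcontents

\section{Introduction}

Numerical models of the lithosphere commonly treat rock as an incompressible Maxwell fluid with a yield stress. The material responds elastically on short time scales, creeps on long ones, and flows plastically once the stress reaches a critical size \cite{MDM,GY}. Computations with such rheologies produce narrow shear bands, whose pattern often changes with the mesh, see \cite{dBD}. This raises the question whether the equations determine the flow at all.

For a velocity $v$, a pressure $p$ and a symmetric, trace-free internal stress $S$, the system under consideration reads
\begin{subequations}\label{sys}
\begin{align}
\rho\big(\partial_tv+\dv(v\otimes v)\big)-\dv\mathbb T&=f,\qquad \dv v=0,\label{mom}\\
\mathbb T&=\eta S+2\nu(\nabla v)\sym-pI,\\
\partial_tS+v\cdot\nabla S+S(\nabla v)\skw-(\nabla v)\skw S+\partial P(S)-\gamma\Delta S&\ni\eta(\nabla v)\sym.\label{stress}
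\end{align}
\end{subequations}
Here $\rho$ is the density and $\eta^2/2$ is the shear modulus. The first four terms of \eqref{stress} form the Zaremba--Jaumann rate. The plastic potential is
\[
P(S)=\tfrac{a_0}2|S|^2+b_0|S|\quad\text{if }|S|\le\sigma_{\rm yield},\qquad P(S)=\infty\quad\text{otherwise}.
\]
With homogeneous boundary conditions, smooth solutions obey the energy balance
\begin{equation}\label{energy}
\frac{\rm d}{{\rm d}t}\int_\Omega\frac\rho2|v|^2+\frac12|S|^2\dd x
+\int_\Omega2\nu|(\nabla v)\sym|^2+\gamma|\nabla S|^2+\Xi:S\dd x=\int_\Omega f\cdot v\dd x,
\end{equation}
where $\Xi\in\partial P(S)$. The Maxwell rheology used in geodynamics is the case $\nu=\gamma=0$, usually with $\rho=0$. If also $a_0=b_0=0$, one obtains the incompressible Prandtl--Reuss equations at finite strain.

The analysis of \eqref{sys} has so far relied on $\nu>0$. Lions and Masmoudi \cite{LM} treated quadratic potentials. For non-smooth $P$, Eiter, Hopf and Mielke \cite{EHM} constructed solutions with $\gamma>0$, and Eiter, Hopf and Lasarzik \cite{EHL} studied weak-strong uniqueness and the limit $\gamma\to0$. Cheng, Lasarzik and Thomas \cite{CLT,CLT2} coupled the system to a Cahn--Hilliard equation and obtained dissipative and energy-variational solutions for $\gamma=0$, with the aim of approaching the models of the geosciences. The relative energy inequality in \cite{CLT} contains a weight of size $\|\tilde S\|_{L^\infty}^2/\nu$, where $\tilde S$ is the test stress. It therefore gives no information for $\nu=0$.

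In mechanics, the case $\nu=0$ is studied through the problem for the rates at a fixed instant. Hill \cite{Hill} gave a uniqueness criterion for this problem. Its loss of ellipticity, including the effect of the corotational terms, is the accepted criterion for the onset of shear bands \cite{HH,RR}. These criteria concern a single instant and do not construct solutions of the nonlinear evolution. Non-unique evolutions have been found for lattices of softening springs \cite{Gud}, and, at the level of weak solutions, in elastodynamics without plasticity \cite{KK,MQ}.

The purpose of this paper is to determine when \eqref{sys} with $\nu=\gamma=0$ has a unique solution. We work with solutions whose velocity is Lipschitz in space and time. For them \eqref{stress} holds almost everywhere and \eqref{energy} holds with equality. Let $s_2(S)$ be the middle eigenvalue of $S$. A stress on the yield surface is called
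\begin{equation}\label{crit}
\text{stable if }\ |s_2(S)|>\frac{\sigma_{\rm yield}^2}{\sqrt3\,\eta},\qquad
\text{unstable if }\ |s_2(S)|<\frac{\sigma_{\rm yield}^2}{\sqrt3\,\eta}.
\end{equation}
This is the ellipticity criterion of \cite{HH,RR}, evaluated for the present model. In plane strain, in particular in pure and in simple shear, $s_2=0$, so that every stress at yield is unstable. We prove the following.
\begin{itemize}
\item A solution with Lipschitz stress that yields only at stable stresses is unique and satisfies a Lipschitz stability estimate (Theorem~\ref{thm:unique}). Elastic and plastic regions may coexist.
\item Smooth periodic data in unstable plastic loading admit uncountably many solutions, for every smooth force (Theorem~\ref{thm:torus}).
\item In every bounded domain and for every unstable stress, there is an unforced analytic flow that shares its initial and boundary data with uncountably many other solutions. Even the mean stress is not determined (Theorem~\ref{thm:hom}). Thus \eqref{crit} is sharp.
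\item If a smooth flow has one point of unstable plastic loading, then an arbitrarily small, smooth and localized change of the force produces uncountably many solutions, and the stability estimate fails (Theorem~\ref{thm:local}).
\end{itemize}
The last two results include $\rho=0$. A constant phase field solves the Cahn--Hilliard equation for every velocity, so all non-uniqueness results also hold for the two-phase system of \cite{CLT} with $\nu=\gamma=0$. The solutions we construct are local in time, and the case of equality in \eqref{crit} is not treated.

The uniqueness proof turns Hill's comparison argument into a modified relative energy. For non-uniqueness we use convex integration. We borrow the in-approximations of Gromov and M\"uller--\v Sver\'ak \cite{MS}, the Baire category argument of \cite{Kir,DS}, and Nash's quadratic correction of errors \cite{Nash}. The new difficulty is that the flow rule has memory, so that the objects to be laminated are entire histories of particles. At an unstable stress there are layers in which continued plastic flow and elastic unloading are both compatible with the same traction. Each layer can therefore choose its own unloading time. This freedom controls one of the five components of the stress. The other four are controlled by a second-order effect of oscillations in other directions.

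\section{General notations, preliminaries and assumptions}

\subsection{General notations}
We write $\Sy$ for the space of symmetric, trace-free $3\times3$ matrices, $[A,B]=AB-BA$, $(\nabla v)_{ij}=\partial_jv_i$, and $\dev A$ for the trace-free part of $A$. The eigenvalues of $S\in\Sy$ are $s_1\ge s_2\ge s_3$. We set
\[
\E_S(L):=\dev L\sym+[L\skw,S].
\]
The flow of $v$ is $y(t,X)$, with $y(0,X)=X$, and $F=\nabla_Xy$. A dot, or $D_t=\partial_t+v\cdot\nabla$, denotes the derivative along this flow.

\subsection{General assumptions}
\begin{assump}[on the domain]
Either $\Omega_t=\Omega=\mathbb T^3$, or $\Omega\subset\R^3$ is a bounded Lipschitz domain and $\Omega_t$ is its image under the flow of a smooth solenoidal field $V$ with bounded gradient. In the second case we impose $v=V$ on $\partial\Omega_t$ and extend $v$ by $V$. The no-slip condition is $V=0$.
\end{assump}

\begin{assump}[on the material parameters]
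We have $\nu=\gamma=0$. The remaining parameters are constants with $\rho,a_0,b_0\ge0$ and
\[
0<\kappa:=\sigma_{\rm yield}/\eta<1/\sqrt2 .
\]
\end{assump}
The last inequality says that the yield stress in shear is smaller than the shear modulus. After dividing $S$ and $b_0$ by $\eta$, and $\rho,p,f$ by $\eta^2$, we assume from now on that $\eta=1$ and $\sigma_{\rm yield}=\kappa$.

\subsection{Lipschitz solutions of system \eqref{sys}}
\begin{defi}\label{def:sol}
Let $f\in L^2$. A pair $(v,S)$ is a \emph{Lipschitz solution} with initial data $(v_0,S_0)$ if the following holds.

1. The field $v$ is solenoidal and Lipschitz in $(t,x)$, and it attains the initial and boundary values. The field $S$ is measurable with values in $\Sy$, and $|S|\le\kappa$.

2. For a.e.\ $t$ and all solenoidal $\Phi\in C_c^\infty(\Omega_t)$,
\begin{equation}\label{weakmom}
\int_{\Omega_t}(\rho D_tv-f)\cdot\Phi+S:\nabla\Phi\dd x=0 .
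\end{equation}

3. Along a.e.\ trajectory, $S$ is Lipschitz, starts from $S_0$, and satisfies for a.e.\ $t$
\begin{equation}\label{flow}
\dot S=\E_S(\nabla v)-\xi-\lambda S,\qquad \xi\in a_0S+b_0\,\partial|S|,\qquad\lambda\ge0,\qquad\lambda(\kappa-|S|)=0 .
\end{equation}
\end{defi}

For $S\neq0$ we have $\xi=g(S)S$ with $g(S)=a_0+b_0/|S|$. Since $S:\dot S=0$ a.e.\ on $\{|S|=\kappa\}$, the multiplier satisfies $\lambda\le|\nabla v|/\kappa$. We speak of \emph{plastic loading} where $\lambda>0$. On the torus or for $V=0$, testing \eqref{weakmom} with $v$ and \eqref{flow} with $S$ gives \eqref{energy}. For general $V$ one tests with $v-V$, which adds the work of the boundary.

\subsection{Stable and unstable stresses}
Let $|S|\le\kappa$ and let $n$ be a unit vector. Define the symmetric operator $A_n$ on $n^\perp$ by
\begin{equation}\label{An}
b'\cdot A_nb:=b'\cdot\E_S(b\otimes n)n=\tfrac12(1+n\cdot Sn)\,b\cdot b'-\tfrac12\,b'\cdot Sb .
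\end{equation}
Then $A_n\ge\frac12(1-\sqrt2\kappa)>0$. For $S\ne0$ and unit vectors $b\perp n$ we put
\[
q_S(b,n):=b\cdot A_nb-\frac{(b\cdot Sn)^2}{|S|^2},\qquad
b_n:=A_n^{-1}\big(Sn-(n\cdot Sn)n\big),\qquad h(n):=b_n\cdot Sn-|S|^2 .
\]
Since $b_n\cdot Sn=\max_b(b\cdot Sn)^2/(b\cdot A_nb)$, we have $h(n)>0$ if and only if $q_S(b,n)<0$ for some $b$.

\begin{lem}\label{lem:crit}
If $|S|=\kappa$, then $\min q_S=(3s_2^2-\kappa^4)/(4\kappa^2)$. Hence $S$ is stable if and only if $q_S>0$, and unstable if and only if $h(N)>0$ for some $N$. An unstable $S$ has simple eigenvalues, and $N$ can be chosen as a smooth function of its eigenvalues and eigenvectors.
\end{lem}
\begin{proof}
Let $2r$ be the difference of the eigenvalues of the form $S$ restricted to the plane spanned by $b$ and $n$. When $(b,n)$ rotates in this plane, $q_S$ takes the values $\frac12-r\sin\alpha-r^2\kappa^{-2}\cos^2\alpha$, $\alpha\in\R$. At a minimum $\sin\alpha\ge0$, so $r$ has its largest value $(s_1-s_3)/2$, which is attained in a principal plane. Then $\kappa^2=2r^2+\frac32s_2^2$ and $2r\ge\kappa>\kappa^2$. The optimal angle is given by $\sin\alpha=\kappa^2/(2r)<1$, and the minimum is $\frac12-r^2/\kappa^2-\kappa^2/4$. This proves the formula and the smooth dependence. A double eigenvalue implies $\sqrt3|s_2|=\kappa/\sqrt2>\kappa^2$.
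\end{proof}

\section{Uniqueness result in the stable regime}

The usual relative energy produces the term $(S-\tilde S):[(\nabla v-\nabla\tilde v)\skw,\tilde S]$, which cannot be absorbed without viscosity. We show that it is a time derivative up to a null form and terms of lower order.

\begin{theorem}\label{thm:unique}
Let $\rho>0$. Let $(\tilde v,\tilde S)$ be a Lipschitz solution on $[0,T]$ with force $\tilde f$. Assume that, on the closed space-time domain, $\tilde S$ is Lipschitz and is stable wherever $|\tilde S|=\kappa$. If $b_0>0$, assume also that $\tilde S$ has no zeros. Then every Lipschitz solution $(v,S)$ with the same boundary values and force $f$ satisfies
\begin{equation}\label{stab}
\sup_{t\le T}\big(\|v-\tilde v\|_{L^2}+\|S-\tilde S\|_{L^2}\big)\le C\big(\|v_0-\tilde v_0\|_{L^2}+\|S_0-\tilde S_0\|_{L^2}+\|f-\tilde f\|_{L^2_{t,x}}\big).
\end{equation}
The constant depends on $(v,S)$ only through $\|v\|_{L^\infty_tW^{1,\infty}_x}$. In particular, $(\tilde v,\tilde S)$ is the only Lipschitz solution with its data.
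\end{theorem}

\begin{proof}
By Lemma~\ref{lem:crit} and compactness, there is $\delta\in(0,\kappa/4)$ with $q_{\tilde S}\ge\delta$ on $\{|\tilde S|\ge\kappa-3\delta\}$. It suffices to prove \eqref{stab} on intervals so short that $\tilde S$ changes by less than $\delta$ along the trajectories of $v$. We may assume that $[0,T]$ is such an interval. All material derivatives refer to $v$, and $\|\cdot\|$ is the norm of $L^2(\Omega_t)$.

\paragraph{Step 1: A modified relative energy.}
Put $w=v-\tilde v$, $\Sigma=S-\tilde S$ and $\ell=\lambda-\tilde\lambda$. Define $d$ by $D_td=w$ and $d(0)=0$. It is Lipschitz and vanishes on $\partial\Omega_t$. Let
\[
H=\nabla d,\qquad Z=[H\skw,\tilde S],\qquad Y=\Sigma-Z,\qquad M=|w|+|\Sigma|+|H| .
\]
Then $D_tH=\nabla w+O(|H|)$. The multipliers are bounded and $|\xi-\tilde\xi|\le C|\Sigma|$. Subtracting the two flow rules therefore gives $D_t\Sigma=\E_{\tilde S}(\nabla w)-\ell\tilde S+O(M)$, that is,
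\begin{equation}\label{Yeq}
D_tY=(\nabla w)\sym-\ell\tilde S+O(M).
\end{equation}
We have $Z:\tilde S=0$, and $(\lambda S-\tilde\lambda\tilde S):\Sigma\ge0$ by monotonicity of the normal cone. Hence $\ell\tilde S:Y\ge-\lambda|\Sigma|^2$, and
\[
\tfrac12D_t|Y|^2\le\Sigma:\nabla w-Z:\nabla w+CM^2 .
\]
For any matrices $H$ and $L$ one has $\tilde S:[H,L]=[L\skw,\tilde S]:H-[H\skw,\tilde S]:L$. With $L=\nabla w$, this yields
\[
-Z:\nabla w=-\tfrac12D_t\big(Z:H+\tilde S:H^2\big)+\tilde S:(H\nabla w)+O(|H|^2).
\]
Since $\dv w=0$, integration by parts gives
\[
\int\tilde S:(H\nabla w)=\int\tilde S_{ij}(\partial_kd_i\,\partial_jw_k-\partial_jd_i\,\partial_kw_k)
=\int(\partial_k\tilde S_{ij}\,\partial_jd_i-\partial_j\tilde S_{ij}\,\partial_kd_i)w_k\le C\|M\|^2 .
\]
Testing the difference of the momentum balances with $w$ cancels $\int\Sigma:\nabla w$. Thus
\begin{equation}\label{relen}
\mathcal R:=\int_{\Omega_t}\rho|w|^2+|Y|^2+Z:H+\tilde S:H^2\dd x
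\quad\text{satisfies}\quad
\mathcal R'\le C\big(\|M\|^2+\|f-\tilde f\|^2\big).
\end{equation}

\paragraph{Step 2: Coercivity.}
Define $\alpha$ by $D_t\alpha=\ell\,\mathbf 1_{\{|\tilde S|>\kappa-\delta\}}$ and $\alpha(0)=0$. Then $\alpha=0$ where $|\tilde S|\le\kappa-2\delta$. We claim that
\begin{equation}\label{garding}
\int|H\sym-\alpha\tilde S|^2+Z:H+\tilde S:H^2\ge c\big(\|H\|^2+\|\alpha\|^2\big)-C\big(\|d\|^2+\|\dv d\|^2\big).
\end{equation}
Extend $d$ and $\alpha$ by zero, localize with a fine partition $\sum\phi_i^2=1$, and freeze $\tilde S$ on each piece. The errors are bounded by $C\|d\|^2$ plus a small multiple of $\|H\|^2+\|\alpha\|^2$. By Plancherel's theorem it remains to consider $H=b\otimes n$ with real unit vectors $b,n$. If $b\perp n$, the integrand equals $b\cdot A_nb$ for $\alpha=0$, and its minimum over $\alpha$ is $q_{\tilde S}(b,n)$. On each piece either $\alpha=0$ or $q_{\tilde S}\ge\delta$. Hence the form is positive definite for $b\perp n$. It is then positive definite for all $b$ after adding $C(b\cdot n)^2$. This proves \eqref{garding}.

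\paragraph{Step 3: Conclusion.}
Where $|\tilde S|\le\kappa-\delta$ we have $\tilde\lambda=0$, and $\lambda>0$ forces $|\Sigma|\ge\delta$. So $\ell=O(|\Sigma|)$ there. By \eqref{Yeq}, the remainder $R=Y-H\sym+\alpha\tilde S$ satisfies $D_tR=O(M+|\alpha|)$ and $R(0)=\Sigma(0)$. Also $D_t\dv d=O(|H|)$. For $\mathcal N=\|M\|^2+\|\alpha\|^2$, estimates \eqref{garding} and \eqref{relen} now give
\[
\mathcal N(t)\le C\big(\mathcal R+\|R\|^2+\|d\|^2+\|\dv d\|^2\big)(t)+C\big(\|R\|^2+\|d\|^2+\|\dv d\|^2\big)(t)
\]
with possibly different constants, and therefore
\[
\mathcal N(t)\le C\mathcal N(0)+C\int_0^t\mathcal N+\|f-\tilde f\|^2\dd s .
\]
Gronwall's lemma completes the proof.
\end{proof}

\section{Material histories in the unstable regime}\label{sec:hist}

Let $U$ be a bounded open set of particles, or $U=\mathbb T^3$. We assume that $S_0$ is smooth on $\overline U$ with $|S_0|=\kappa$, and that $(N_1,N_2,N)$ is a smooth orthonormal frame on $\overline U$ with $h(N)>0$ for the stress $S_0$. The objects of Sections~\ref{sec:coord} and~\ref{sec:defect} depend smoothly on $X\in\overline U$, and all constants are uniform in $X$. We mostly omit $X$.

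\subsection{Coordinates in the space of histories}\label{sec:coord}
We consider states $z=(\tau,F,S)\in\R\times\R^{3\times3}\times\Sy$ near $z_*=(0,I,S_0)$, and paths on $[0,T]$ that start at $z_*$. A \emph{history} is a real path with $\tau(t)=t$ and $\det F=1$. In terms of the linear map
\[
\varpi_z(\mathrm dz):=\mathrm dS-\E_S(\mathrm dF\,F^{-1})+g(S)S\,\mathrm d\tau ,
\]
the equation in \eqref{flow} reads $\varpi_z(\dot z)=-\lambda S$. For a unit vector $n$, let
\[
\mathcal V_n(z):=\big\{(0,b\otimes n,B):\ b\cdot F^{-\top}n=0,\ B\in\Sy,\ BF^{-\top}n\parallel F^{-\top}n\big\}.
\]
These are the jumps across a material plane with normal $n$ that are compatible with incompressibility and, up to a pressure, with the balance of tractions. The space $\mathcal V_n(z)$ has dimension five and does not change when $z$ moves along it. Since $A_n>0$, the map $\varpi_z:\mathcal V_n(z)\to\Sy$ is invertible for $z$ near $z_*$. The element
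\[
w_n:=\big(0,\ b_n\otimes n,\ \E_{S_0}(b_n\otimes n)-S_0\big)\in\mathcal V_n(z_*)
\]
satisfies $\varpi_{z_*}(w_n)=-S_0$. The derivative of $|S|^2/2$ in the direction $w_n$ is $h(n)$.

\begin{defi}
A \emph{splitting} of a history is a representation $z=\alpha z_1+(1-\alpha)z_2$ by histories, with $\alpha\in[0,1]$, such that $z_1(t)-z_2(t)\in\mathcal V_n(z(t))$ for all $t$ and one fixed $n$.
\end{defi}

We use the analytic coordinates $z\leftrightarrow(\zeta,u)$ given by
\[
\zeta=\big(\tau,\ FN_1,\ FN_2,\ \det F,\ (FN_i\cdot S(FN_1\times FN_2))_{i=1,2}\big),\qquad u=\varpi_{z_*}(z-z_*)\in\Sy .
\]
The level sets of $\zeta$ are the affine spaces $z+\mathcal V_N(z)$. Thus $z$ is affine in $u$ for fixed $\zeta$, and any convex combination of two histories with the same $\zeta$ is a splitting. The relation $\varpi_z(\mathrm dz)=-S\dd\mu$ takes the form
\begin{equation}\label{ode}
\mathrm du=\mathsf A(z)\dd\zeta+\mathsf c(z)\dd\mu,\qquad\text{and it implies}\qquad
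\mathrm d\,\tfrac12|S|^2=\mathsf l(z)\cdot\mathrm d\zeta+\mathsf h(z)\dd\mu .
\end{equation}
The coefficients are analytic, with $\mathsf A(z_*)=0$, $\mathsf c(z_*)=-S_0$ and $\mathsf h(z_*)=h(N)>0$.

Given a path $\zeta$, let $u^{\rm p}$ solve \eqref{ode} with $\mathrm d\mu^{\rm p}=-\mathsf h^{-1}\mathsf l\cdot\mathrm d\zeta$ and $\mu^{\rm p}(0)=0$. This is the \emph{plastic response}, on which $|S|=\kappa$. We write $\lambda^{\rm p}=\dot\mu^{\rm p}$. Let $E_t$ be the flow of the elastic equation $\mathrm du=\mathsf A\dd\zeta$, and put $\omega(s)=E_s^{-1}(u^{\rm p}(s))$. The path
\[
u_s(t):=E_t\big(\omega(\min(s,t))\big),\qquad s\in[0,T]\cup\{\infty\},
\]
is plastic up to time $s$ and elastic afterwards. For $s<t$ we have
\[
\partial_su_s(t)=K(t,s)\lambda^{\rm p}(s),\qquad K(t,s):=\mathrm DE_t(\omega(s))\,\mathrm DE_s(\omega(s))^{-1}\mathsf c(\zeta(s),u^{\rm p}(s)).
\]
We describe a general path by
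\begin{equation}\label{chart}
u(t)=u^{\rm p}(t)-\int_0^tK(t,s)\dd m(s)+e(t),
\end{equation}
where $m$ is scalar, $e$ takes values in $S_0^\perp\subset\Sy$, and both vanish at $t=0$. Suppose that $\dot m=\theta\lambda^{\rm p}$, where $\theta(t)=\pi([0,t])$ for a signed measure $\pi$ of total mass one on $[0,T]\cup\{\infty\}$. Then Fubini's theorem gives
\begin{equation}\label{mix}
u=\int u_s\dd\pi(s)+e .
\end{equation}
So $m$ encodes a distribution of unloading times, and $e$ is the \emph{defect} that this distribution does not explain.

To estimate these coordinates we use, for $l\ge1$ and $\beta>0$, the norms
\[
\|w\|_{l,\beta}:=|w(0)|+\int_0^T|\dot w|\dd t+\sum_{j=1}^l\frac{\beta^j}{j!}\sup|\partial_t^jw|
\]
on $C^l([0,T])$. By Leibniz' rule,
\begin{equation}\label{alg}
\|w_1w_2\|_{l,\beta}\le\|w_1\|_{l,\beta}\|w_2\|_{l,\beta},\qquad
\Big\|\int_0^\cdot w_1\dd w_2\Big\|_{l,\beta}\le\|w_1\|_{l,\beta}\|w_2-w_2(0)\|_{l,\beta}.
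\end{equation}
A map $\Phi$ on paths starting at a point $w_*$ is called \emph{regular} if it has the following properties.
\begin{itemize}
\item[(R1)] There are $\delta_0,C>0$, independent of $T,l,\beta$, such that $\Phi$ is holomorphic on the complex ball $\|w-w_*\|_{l,\beta}<2\delta_0$ and $\|\Phi(w)\|_{l,\beta}\le C$ there.
\item[(R2)] $\Phi$ commutes with restriction to $[0,t]$.
\item[(R3)] If $w$ is a power series in a small scalar path $a$ with $a(0)=0$, then so is $\Phi(w)$, with coefficients independent of $a$.
\end{itemize}
Cauchy's estimates bound all derivatives of a regular map uniformly on the ball of radius $\delta_0$. Letting $\beta\to0$, we see that $\Phi$ is smooth on the set of $C^l$-paths with $\int|\dot w|<\delta_0$, and that on this set
\begin{equation}\label{lip}
|\Phi(w)(t)-\Phi(w')(t)|\le C\int_0^t|\dot w-\dot w'|\dd s .
\end{equation}

\begin{lem}\label{lem:reg}
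The map $(\zeta,m,e)\mapsto z$ defined by \eqref{chart} is regular and has a regular inverse $z\mapsto(\zeta,m(z),\D(z))$. Moreover, $\D'(z_*)=\Pi\varpi_{z_*}$, where $\Pi$ is the orthogonal projection onto $S_0^\perp$. The equations $m(z)=m$ and $\D(z)=e$ can be solved for the stress by a regular map $S=\mathcal S(\tau,F,m,e)$.
\end{lem}
\begin{proof}
By \eqref{alg}, regularity is preserved under analytic superposition, integration, composition, and limits of uniformly contracting iterations. Picard iteration shows that $u^{\rm p}$, $\mu^{\rm p}$ and $E_\cdot(\omega)$ are regular in $\zeta$. The last one is also holomorphic in the small parameter $\omega\in\mathbb C^5$. Hence $E_t(\omega)=\sum_\iota E^\iota(t)\omega^\iota$ and $\mathrm DE_t(\omega)=\sum_\iota G^\iota(t)\omega^\iota$, with regular coefficients of norm at most $C^{1+|\iota|}$. We may substitute a small path for $\omega$ in these series. For constant $\zeta$ the flow $E_t$ is the identity, so the path $\omega(\cdot)$ is found by contraction and is regular. Consequently
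\[
\int_0^tK(t,s)\dd m(s)=\sum_\iota G^\iota(t)\int_0^t\omega(s)^\iota\,\mathrm DE_s(\omega(s))^{-1}\mathsf c\dd m(s)
\]
is regular as well.

The linearization of \eqref{chart} at the constant path is
\[
u=-S_0(\mu^{\rm p}-m)+e,\qquad \mu^{\rm p}=-h(N)^{-1}\mathsf l(z_*)\cdot(\zeta-\zeta(0)).
\]
It acts pointwise in time by an invertible matrix. This gives the regular inverse and the formula for $\D'(z_*)$. If a linearized variation has $e=0$, then it differs from the plastic response by $-mw_N$, so $S_0:\delta S=-h(N)m$. For variations of the stress alone we have $e=\Pi\delta S$. Hence $\delta S\mapsto(m,e)$ is invertible, and $\mathcal S$ is obtained by contraction.
\end{proof}

\subsection{Control of the defect}\label{sec:defect}
By (R3) and $\D'(z_*)w_n=0$, there is a vector $Q(n)\in S_0^\perp$ such that, for all scalar paths $a$ with $a(0)=0$,
\begin{equation}\label{Qdef}
\tfrac12\D''(z_*)(aw_n,aw_n)=a^2Q(n).
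\end{equation}

\begin{lem}\label{lem:span}
The vectors $Q(n)$, $|n|=1$, span $S_0^\perp$.
\end{lem}
\begin{proof}
\textbf{Step 1: A formula for $Q$.} Write $\E=\E_{S_0}$. If a path with $\tau=0$ satisfies $\varpi_z(\dot z)=-\lambda S$, then differentiation at $t=0$ gives, with $L=\dot F(0)$,
\[
\Pi\ddot u(0)=\Pi\big([L\skw,\dot S]-\E(L^2)-\lambda\dot S\big)=:\mathfrak q(\dot z(0)).
\]
Here $\lambda$ is a linear function of $\dot z(0)$, so $\mathfrak q$ is a quadratic form.

Consider $z=z_*+tw_n$, for which $u=-tS_0$. The plastic response and the purely elastic response $u_0$ to its $\zeta$ have the initial velocities
\[
w_n+(\lambda-1)w_N\qquad\text{and}\qquad w_n-w_N,\qquad\text{where }\lambda=1-h(n)/h(N).
\]
The function $h$ is analytic and not constant, so by continuity we may assume $\lambda\neq0$. Put $\theta=1-1/\lambda$. By \eqref{mix}, the mixture $\hat u=(1-\theta)u^{\rm p}+\theta u_0$ has the coordinates $(m,e)=(\theta\mu^{\rm p},0)$. It agrees with $u$ to first order. Hence $m(z)-\theta\mu^{\rm p}=O(t^2)$. Since $K(t,s)=-S_0+O(t)$, formula \eqref{chart} gives $\D(z)=-\Pi\hat u+O(t^3)$. Using $\theta(1-\theta)\lambda^2=\lambda-1$, we obtain
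\[
-2Q(n)=(1-\theta)\,\mathfrak q\big(w_n+(\lambda-1)w_N\big)+\theta\,\mathfrak q(w_n-w_N)=\mathfrak q(w_n)-\frac{h(n)}{h(N)}\,\mathfrak q(w_N).
\]
With $L=b_n\otimes n$ we have $L^2=0$, and therefore
\[
\mathfrak q(w_n)=\Pi M(n),\qquad M(n):=[L\skw,\E(L)-S_0]-\E(L).
\]

\textbf{Step 2: The span.} Let $Y\in S_0^\perp$ be orthogonal to all $Q(n)$. Then $Y:M(n)=c\,h(n)$ for a constant $c$. If $n$ is an eigenvector of $S_0$, then $M(n)=0$ and $h(n)=-\kappa^2$. Thus $c=0$, and it suffices to show that $S_0$ and the matrices $M(n)$ span $\Sy$.

We work in an eigenbasis $\mathbf e_1,\mathbf e_2,\mathbf e_3$ of $S_0$. The span is invariant under the reflections in the coordinate planes. It therefore contains the diagonal part and each of the three off-diagonal parts of every $M(n)$. Let $i<j$, and let $n\ne\mathbf e_i$ be close to $\mathbf e_i$ in the plane of $\mathbf e_i$ and $\mathbf e_j$. Then $b_n$ lies in this plane. Since $s_i>s_j$, we have $b_n=\alpha\mathbf e_j+O(\alpha^2)$ with a small $\alpha\neq0$, and
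\[
M(n)_{ij}=-\alpha\big(\tfrac12+s_i-s_j\big)+O(\alpha^2)\ne0 .
\]
So all off-diagonal matrices lie in the span. For $(i,j)=(1,2)$ we also have $M(n)_{33}=0$, whereas $s_3\ne0$. The definition of $b_n$ gives $\E(L):L=S_0:L$, which implies $S_0:M(n)=-|\E(L)|^2\ne0$. Hence the diagonal part of $M(n)$ is not a multiple of $S_0$.
\end{proof}

By compactness we can fix $n_1,\dots,n_J$ such that the vectors $Q_j:=Q(n_j)$ span $S_0^\perp$ for every $X\in\overline U$. We put $\bar Q=\sum_jQ_j$.

\begin{lem}\label{lem:split}
Let $\|\cdot\|=\|\cdot\|_{2,\beta}$ and let $\delta$ be small. Let $z$ be a history with $\|z-z_*\|\le\delta$, and let $a$ be a real path with $a(0)=0$ and $\|a\|\le\delta$. For each $j$ there is a path $w$ with $w(t)\in\mathcal V_{n_j}(z(t))$ such that
\[
\|w\|\le C\|a\|,\qquad\|\D(z\pm w)-\D(z)-a^2Q_j\|\le C\delta\|a\|^2 .
\]
It vanishes on every interval $[0,t]$ on which $a$ vanishes. The constants do not depend on $T$ or $\beta$.
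\end{lem}
\begin{proof}
We look for $w\in\mathcal V_{n_j}(z)$ with $\varpi_z(w)=-aS_0+Y$, where $Y$ is a path in $S_0^\perp$. By Lemma~\ref{lem:reg}, $\|\D'(z)w-Y\|\le C\delta(\|a\|+\|Y\|)$. A Neumann series gives a solution of $\D'(z)w=0$ with $\|Y\|\le C\delta\|a\|$, and it respects (R2). Thus $\|w-aw_{n_j}\|\le C\delta\|a\|$. The claim follows from Taylor's formula, \eqref{Qdef}, and the uniform bounds for $\D''$ and $\D'''$.
\end{proof}

\subsection{An open set of approximable histories}
We start from a family of histories in which unloading has just begun and the defect is very small.

\begin{assump}[on the starting histories]\label{seed}
The histories $z^0(X)$ are smooth in $(t,X)\in[0,T]\times\overline U$, they satisfy $\lambda^{\rm p}(0)\ge\lambda_0>0$, and
\[
m(z^0)=\psi\,m^0+R_1,\qquad\D(z^0)=-\psi^2\varrho\,\bar Q+R,
\]
where one of the following holds.
\begin{itemize}
\item[(I)] $m^0=t^2$, $\varrho=t^{40}$, $\psi=1$, and $R_1,R=O(t^{50})$.
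\item[(II)] $m^0=e^{-1/\sqrt t}$, $\varrho=e^{-1/t}$, $R_1=R=0$, and $\psi=\psi(X)$ is smooth with $0<\psi\le1$ in $U$.
\end{itemize}
\end{assump}

Define $t_k\downarrow0$ by $\varrho(t_k)=4^{-k}$. Let $\mathcal H_k$ be the set of pairs $(X,z)$, where $X\in U$ and $z$ is a $C^2$-history with $z=z^0(X)$ on $[0,t_k]$. It carries the topology of $U\times C^2$. For constants $\Lambda,c_1,c_2>0$, let $\mathcal K$ be the set of $\Lambda$-Lipschitz histories, with any initial stress, that satisfy the flow rule \eqref{flow} with $\dot FF^{-1}$ in place of $\nabla v$, and for which there is $s\in[0,T]$ with
\begin{equation}\label{unload}
c_1(t-s)_+\le\kappa^2-|S(t)|^2\le c_2(t-s)_+\qquad\text{for all }t\in[0,T].
\end{equation}
For small $T$ this set is compact in $C^0$, because the flow rule is linear in $(\dot z,\lambda)$.

\begin{prop}\label{prop:U}
Let Assumption~\ref{seed} hold. After decreasing $T$, there are $\Lambda,c_1,c_2$ and a set $\mathcal U\subset\bigcup_k\mathcal H_k$ with the following properties.
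\begin{itemize}
\item[(i)] $(X,z^0(X))\in\mathcal U$ for all $X\in U$, and $|\dot z|\le\Lambda$ on $\mathcal U$.
\item[(ii)] $\mathcal U\cap\mathcal H_k$ is open in $\mathcal H_k$ for every $k$. If both ends of a splitting belong to $\mathcal U$, then so does the segment between them.
\item[(iii)] For every $\varepsilon>0$, every element of $\mathcal U$ can be decomposed by finitely many splittings within $\mathcal U$ into histories $z_i$ with weights $\alpha_i$, such that $\sum_i\alpha_i\dist_{C^0}(z_i,\mathcal K)<\varepsilon$.
\end{itemize}
In case (II), $T$ and the constants depend on $z^0$ and $\psi$ only through $\lambda_0$ and $\sup_X\|z^0(X)\|_{C^2}$.
\end{prop}

\begin{proof}
We take $T=t_{k_0}$ with $k_0$ large, and put
\[
\beta_k=2^{-k/20},\qquad r_k=2^{-k/2},\qquad\|\cdot\|_k=\|\cdot\|_{2,\beta_k}.
\]
The constants $C$ do not depend on $k_0$, $k$, $\psi$, or the parameter $B$ introduced below.

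\paragraph{Step 1: A sequence of target defects.}
Choose a smooth, concave, non-decreasing function $\Gamma$ on $[0,\infty)$ with $\Gamma(s)=s$ for $s\le1$, with $\Gamma(s)=s-e^{-1/(s-1)}$ just to the right of $1$, and constant for large $s$. Then
\[
\chi(s):=\big(\Gamma(s)-\Gamma(4s)/4\big)^{1/2}
\]
is smooth, vanishes for $s\le1/4$, is positive for $s>1/4$, and is eventually constant. Let $\vartheta$ be a smooth cut-off with values in $[0,1]$, equal to $0$ on $[0,4]$ and to $1$ on $[16,\infty)$. We write $\Gamma_k,\chi_k,\vartheta_k$ for these functions evaluated at $4^k\varrho(t)$.

Any smooth, eventually constant function of $4^k\varrho$ is bounded in $\|\cdot\|_k$, uniformly in $k$. Indeed, $\varrho$ is monotone, and where $4^k\varrho$ is bounded its $j$-th derivative is $O(\beta_k^{-j})$ in case (I) and $O(k^{2j})$ in case (II). Define
\[
e^k:=-\psi^24^{-k}\Gamma_k\bar Q+(1-\vartheta_k)R .
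\]
Then $e^k=\D(z^0)$ on $[0,t_k]$, $\|e^k\|_k\le C4^{-k}$, and
\begin{equation}\label{ediff}
e^{k+1}-e^k=\psi^24^{-k}\chi_k^2\bar Q+(\vartheta_k-\vartheta_{k+1})R .
\end{equation}
The last term is supported in $[t_k,t_{k-2}]$, and its norm is $o(\psi^24^{-k})$.

\paragraph{Step 2: The sets $\mathcal O_k(B)$.}
Fix a small $\delta_1>0$. If $\|\zeta-\zeta^0\|_{C^2}<\delta_1$ and $T$ is small, then $\lambda^{\rm p}\ge\lambda_0/2$. On this set, $\zeta\mapsto\lambda^{\rm p}$ is bounded and Lipschitz from $C^2$ to $C^1$. We may thus define $\theta:=\dot m/\lambda^{\rm p}\in C^1$. For $z^0$ we have $\theta^0(0)=0$ and $c\,\psi\,\ddot m^0\le\dot\theta^0\le B_0-1$ with a constant $B_0$, because $\dot m^0=o(\ddot m^0)$ as $t\to0$. In both cases $\ddot m^0\ge e^{-C\sqrt k}$ on $[t_{k+1},T]$. For large $k_0$ it follows that
\begin{equation}\label{base}
\dot\theta^0>\psi r_k\quad\text{on }[t_{k+1},T]\qquad\text{for all }k\ge k_0 .
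\end{equation}
For $B\ge B_0$, let $\mathcal O_k(B)$ consist of all $(X,z)\in\mathcal H_k$ with $\int|\dot z|<\delta_0$ and
\begin{subequations}\label{O}
\begin{gather}
\|\zeta-\zeta^0\|_{C^2}<\delta_1-r_k,\label{Oa}\\
\|\D(z)-e^k\|_k<\delta_1\psi^24^{-k},\label{Ob}\\
\theta(T)<1-r_k/B,\qquad\psi r_k/B<\dot\theta<B-r_k\quad\text{on }[t_k,T].\label{Oc}
\end{gather}
\end{subequations}
This set is open in $\mathcal H_k$ and increases with $B$. We have $(X,z^0(X))\in\mathcal O_{k_0}(B_0)$.

On $\mathcal O_k(B)$ the function $\theta$ increases from $0$ and stays below $1$. Hence $|\dot\zeta|+|\dot m|+|\dot e|\le C$ and $|\ddot m|\le CB$. We apply Lemma~\ref{lem:reg} first with the norm $\|\cdot\|_{1,\beta}$ for a fixed small $\beta$, and then with $\|\cdot\|_k$. If $B\beta_k^2\le T$, this gives
\begin{equation}\label{apriori}
|\dot z|\le\Lambda,\qquad\|z-z_*\|_k\le C(T+\beta_k).
\end{equation}
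Conversely, all coordinates $(\zeta,m,e)$ that satisfy \eqref{O} and agree with those of $z^0$ on $[0,t_k]$ define a path obeying \eqref{apriori}.

\paragraph{Step 3: Reduction of the defect.}
We claim that there are numbers $k(B)\ge k_0$, with $k(B_0)=k_0$, such that for $k\ge k(B)$ every element $z$ of $\mathcal O_k(B)$ decomposes into elements of $\mathcal O_{k+1}(B)$ by finitely many splittings in $\mathcal H_{k+1}$.

The path $G=e^k-\D(z)+(\vartheta_k-\vartheta_{k+1})R$ vanishes on $[0,t_k]$, and $\|G\|_k\le2\delta_1\psi^24^{-k}$. On $[t_k,T]$, the function $\chi_k^{-2}$ is a smooth, eventually constant function of $4^k\varrho$. By Lemma~\ref{lem:span} we can write
\[
G=\psi^24^{-k}\chi_k^2\sum_jG_jQ_j,\qquad\|G_j\|_k\le C\delta_1\le\tfrac12 .
\]
Put $a_j=\psi2^{-k}\chi_k\sqrt{1+G_j}$. These paths vanish on $[0,t_{k+1}]$ and satisfy $\|a_j\|_k\le C\psi2^{-k}$. By \eqref{ediff},
\[
\sum_ja_j^2Q_j=e^{k+1}-\D(z).
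\]
Split $z$ by Lemma~\ref{lem:split} with $(a_1,n_1)$, split both results with $(a_2,n_2)$, and continue up to $j=J$. By \eqref{apriori}, each of the $2^J$ resulting histories $z'$ satisfies
\[
\|\D(z')-e^{k+1}\|_k\le C(T+\beta_k)\psi^24^{-k}<\delta_1\psi^24^{-k-1}
\]
if $k_0$ is large. Since $\|\cdot\|_{k+1}\le\|\cdot\|_k$, this is \eqref{Ob} for $k+1$. Moreover $\|z'-z\|_k\le C\psi2^{-k}$, and therefore
\[
\|\zeta'-\zeta\|_{C^2}+\|\theta'-\theta\|_{C^1}\le CB\psi2^{-k}\beta_k^{-2}=CB\psi2^{-9k/10}<\psi(r_k-r_{k+1})/B
\]
for $k\ge k(B)$. Together with \eqref{base}, this gives \eqref{Oa} and \eqref{Oc} for $k+1$. We choose $k(B)$ so large that also $B\beta_{k(B)}^2\le T$. Both requirements hold for $B=B_0$ and $k=k_0$ when $k_0$ is large.

\paragraph{Step 4: Separation of the unloading times.}
Let $z\in\mathcal O_k(B)$. The histories $(\zeta,u_s)$ belong to $\mathcal K$ for suitable $\Lambda,c_1,c_2$. Indeed, up to time $s$ they have $|S|=\kappa$ and the multiplier $\lambda^{\rm p}>0$. Afterwards the multiplier is zero, and \eqref{ode} gives
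\[
\frac{\rm d}{{\rm d}t}\frac{|S|^2}2=\mathsf l\cdot\dot\zeta=-h(N)\lambda^{\rm p}+O(T)\le-c<0 .
\]
This is the point at which the sign of $h(N)$, and hence instability, is essential.

By \eqref{Oc}, formula \eqref{mix} holds with the probability measure $\pi=\dot\theta\dd s+(1-\theta(T))\delta_\infty$. Given $\varepsilon\in(0,1)$, choose a smooth partition of unity $\phi_1,\dots,\phi_M$ on the disjoint union $[0,T]\cup\{\infty\}$. Each $\phi_i$ is to be supported in an interval of length at most $\varepsilon$ or in $\{\infty\}$. With $\vartheta_k(\infty):=1$, put
\[
\hat\phi_i=\frac{\phi_i+\varepsilon/M}{1+\varepsilon},\qquad
\alpha_i=\frac{\int\vartheta_k\hat\phi_i\dd\pi}{\int\vartheta_k\dd\pi},\qquad
\pi_i=\Big(1-\vartheta_k+\frac{\vartheta_k\hat\phi_i}{\alpha_i}\Big)\pi .
\]
The $\pi_i$ are probability measures that agree with $\pi$ on $[0,t_k]$, and $\sum\alpha_i\pi_i=\pi$. Their densities with respect to $\pi$ lie between $\varepsilon/(2M)$ and $2M/\varepsilon$.

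Let $B'=2MB/\varepsilon$ and assume $k\ge k(B')$. Define $z_i$ by \eqref{mix} with the measure $\pi_i$ and with the same $\zeta$ and $e$ as $z$. Then $z_i\in\mathcal O_k(B')$, and $z=\sum\alpha_iz_i$ is a finite sequence of splittings with normal $N$. Furthermore,
\[
\sum_i\alpha_i\,\pi_i(\{\phi_i=0\})\le\int(1-\vartheta_k)\dd\pi+\varepsilon\le Bt_{k-2}+\varepsilon .
\]
Since $s\mapsto u_s\in C^0$ is Lipschitz, we conclude that
\begin{equation}\label{near}
\sum_i\alpha_i\dist_{C^0}(z_i,\mathcal K)\le C\big(\varepsilon+Bt_{k-2}+4^{-k}\big).
\end{equation}

\paragraph{Step 5: Definition of $\mathcal U$.}
Let $\widehat{\mathcal O}_k(B)$ be the set of elements of $\mathcal H_k$ that decompose into elements of $\mathcal O_k(B)$ by finitely many splittings in $\mathcal H_k$. This set is open. Indeed, a splitting of $z$ with difference $w$ gives a nearby splitting of every nearby $z'$, by projecting $w(t)$ orthogonally onto $\mathcal V_n(z'(t))$.

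Let $\mathcal U$ be the union of these sets over $B\ge B_0$ and $k\ge k(B)$. By Step~3, any two of them are contained in a third. This proves (ii). Property (i) follows from Step~2 and convexity. For (iii), decompose into elements of some $\mathcal O_k(B)$, repeat Step~3 until $k$ is as large as required, and apply \eqref{near}.
\end{proof}

\section{Existence and non-uniqueness results in the unstable regime}

\subsection{Subsolutions and convex integration}
Let $(v^0,S^0)$ satisfy the momentum balance \eqref{weakmom} with force $f$, where $v^0$ is Lipschitz and solenoidal and $S^0$ is bounded. Assume that the pair is smooth on the closure of the tube $\{(t,y^0(t,X)):X\in U\}$, and that it satisfies the flow rule and $|S^0|\le\kappa$ outside the tube. Assume also that its histories
\[
z^0(X)(t)=\big(t,\nabla_Xy^0(t,X),S^0(t,y^0(t,X))\big)
\]
satisfy Assumption~\ref{seed}. We call such a pair a \emph{seed}. Let $T$ and $\mathcal U$ be given by Proposition~\ref{prop:U}.

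A \emph{subsolution} is a pair $(v,S)$ that satisfies \eqref{weakmom} and $\dv v=0$, and that differs from the seed by smooth fields in the tube which vanish near its lateral boundary and near $t=0$. We also require that $\sup|D_tv|<1+\sup|D_tv^0|$ on the tube, and that the histories satisfy $(X,z(X))\in\mathcal U$ for all $X\in U$. The seed is a subsolution. We identify a subsolution with its field $z\in L^2((0,T)\times U)$.

\begin{lem}\label{lem:osc}
Let $z$ be a subsolution, and let $z(X_0)=\alpha z_1+(1-\alpha)z_2$ be a splitting within $\mathcal U$. For every $\varepsilon>0$ and all sufficiently small $r$, there is a subsolution $z'$ that differs from $z$ only in $B_r(X_0)$ and has the following property. The history $z'(X)$ is $\varepsilon$-close in $C^2$ to $z_1$ on a fraction at least $\alpha-\varepsilon$ of this ball, and to $z_2$ on a fraction at least $1-\alpha-\varepsilon$. All histories lie in one space $\mathcal H_k$, with $k$ independent of $\varepsilon$ and $r$.
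\end{lem}
\begin{proof}
Write $z(X_0)=(t,F,\bar S)$, $L=\dot FF^{-1}$ and $z_1-z_2=(0,b\otimes n_0,B)$. By Proposition~\ref{prop:U}(ii), the segment between $z_1$ and $z_2$ has a neighborhood in $\mathcal H_k$ that is contained in $\mathcal U$, for $k$ large. After mollifying and projecting onto $\mathcal V_{n_0}(z(X_0))$, we may therefore assume that $b$ and $B$ are smooth. They vanish near $t=0$. Put $n=F^{-\top}n_0$ and $\hat b=\dot b-Lb$. Differentiating $b\cdot n=0$ gives $\hat b\cdot n=0$. Let $\hat B$ be obtained from $B$ by adding the multiple of $I$ for which $\hat Bn=0$.

\textbf{Step 1: A wave on the unit scale.} Let $\phi\in C_c^\infty(B_1;[0,1])$ equal $1$ on most of $B_1$. Let $\Theta$ be smooth and periodic, with mean zero and values in $[-\alpha,1-\alpha]$. It is to equal $1-\alpha$ on a fraction close to $\alpha$ of a period, and $-\alpha$ on a fraction close to $1-\alpha$. Denote its periodic primitive of order $j$ by $\Theta_j$. For a large frequency $\sigma$, define
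\[
A=-\sigma^{-3}|n|^{-2}\phi(F^{-1}x)\Theta_3(\sigma n\cdot x)\,\hat b,\qquad
G=2(\dv A)I-\nabla A-\nabla A^\top,\qquad w=\dv G .
\]
Then $w=\curl\curl A$ is solenoidal. Let $n_\times$ be the matrix of the cross product with $n$, and define
\[
\Sigma_{ij}=\epsilon_{ikl}\epsilon_{jpq}\partial_k\partial_p\Psi_{lq},\qquad
\Psi=\sigma^{-2}|n|^{-4}\phi(F^{-1}x)\Theta_2(\sigma n\cdot x)\,n_\times^\top\hat Bn_\times .
\]
The field $\Sigma$ is symmetric and divergence-free, and
\[
w=\sigma^{-1}\phi\,\Theta_1\hat b+O(\sigma^{-2}),\qquad
\nabla w=\phi\,\Theta\,\hat b\otimes n+O(\sigma^{-1}),\qquad
\Sigma=\phi\,\Theta\hat B+O(\sigma^{-1}).
\]
Each remainder is the stated power of $\sigma$ times a smooth function of $(t,F^{-1}x,\sigma n\cdot x,1/\sigma)$, periodic in the third variable.

Along the flow of $Lx+w$, the quantities $F^{-1}x$ and $\sigma n\cdot x$ have the derivatives $F^{-1}w$ and $\sigma n\cdot w$. Both derivatives are $O(\sigma^{-1})$ in the above sense. On the trajectory starting at $X'\in B_1$ we therefore have $\phi\Theta=s+O(\sigma^{-1})$ in $C^2([0,T])$, with the constant $s=\phi(X')\Theta(\sigma n_0\cdot X')$. The path $F_s=F+s\,b\otimes n_0$ solves $\dot F_s=(L+s\,\hat b\otimes n)F_s$. Hence the history of $X'$ for the pair $(Lx+w,\bar S+\dev\Sigma)$ equals
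\begin{equation}\label{model}
z(X_0)+s(z_1-z_2)+O(\sigma^{-1})\qquad\text{in }C^2,\text{ uniformly in }X'.
\end{equation}
We fix $\sigma$ large.

\textbf{Step 2: Scaling.} Let $x'=(x-y(t,X_0))/r$, $w_r=rw(t,x')$ and $G_r=r^2G(t,x')$. Put
\[
v'=v+w_r,\qquad S'=S+\dev\Big(\Sigma(t,x')+\rho\big(\partial_tG_r+v\otimes w_r+w_r\otimes v+w_r\otimes w_r\big)\Big).
\]
For small $r$ the perturbation is compactly supported in $y(t,B_r(X_0))$. Since $w_r=\dv G_r$ and $\dv\Sigma=0$, the momentum balance holds exactly. The term multiplied by $\rho$ is $O(r)$ together with all its derivatives in $(t,x')$. The acceleration changes by $O(r)$, because $\partial_tw_r+v\cdot\nabla w_r=r\partial_tw+(v-\dot y(t,X_0))\cdot\nabla w$.

As $r\to0$, the rescaled pair $(r^{-1}(v'-\dot y(t,X_0)),S')$ converges smoothly in $(t,x')$ to the pair of Step~1. Thus $z'(X_0+rX')$ converges in $C^2$ to \eqref{model}, uniformly in $X'$. For small $r$ these histories belong to $\mathcal U$ and have the required distribution.
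\end{proof}

\begin{prop}\label{prop:baire}
Every weak $L^2$-neighborhood of a seed contains uncountably many Lipschitz solutions with the same initial data, boundary values and force. They agree with the seed outside the tube, and their histories belong to $\mathcal K$ for a.e.\ $X\in U$.
\end{prop}
\begin{proof}
\textbf{Step 1: Approximate solutions are dense.} On $\mathcal U$ define $d_0(X,z)=\dist_{C^0}(z,\mathcal K)$ and
\[
d_{j+1}(X,z)=\inf\big\{\alpha d_j(X,z_1)+(1-\alpha)d_j(X,z_2)\big\},
\]
where the infimum runs over all splittings of $z$ within $\mathcal U$. These functions are uniformly bounded. They are upper semicontinuous on each $\mathcal U\cap\mathcal H_k$, by the projection argument in Step~5 of the proof of Proposition~\ref{prop:U}. They decrease to zero by Proposition~\ref{prop:U}(iii).

Let $z$ be a subsolution and let $\varepsilon>0$. At a Lebesgue point $X_0$ of $X\mapsto d_{j+1}(X,z(X))$, apply Lemma~\ref{lem:osc} to an almost optimal splitting. For all small $r$ we obtain a modification $z'$ with
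\[
\int_{B_r}d_j(z')\le\int_{B_r}d_{j+1}(z)+\varepsilon|B_r|,\qquad\sup_t\Big|\int_{B_r}(z'-z)\Big|\le\varepsilon|B_r| .
\]
By Vitali's theorem, finitely many disjoint balls of this kind, with radii less than $\varepsilon$, cover $U$ up to measure $\varepsilon$. The modifications have disjoint supports and can be made simultaneously. So there are subsolutions $z'$, weakly as close to $z$ as we wish, with $\int_Ud_j(z')\le\int_Ud_{j+1}(z)+C\varepsilon$.

By dominated convergence, $\int_Ud_j(z)\to0$. Starting from a large $j$ and repeating the modification $j$ times, we see that $z$ is a weak limit of subsolutions $z_i$ with $\int_Ud_0(z_i)\to0$.

\textbf{Step 2: The category argument.} The weak closure $\mathfrak X$ of the set of subsolutions is compact and metrizable. It has no isolated points. Indeed, by openness every subsolution has non-trivial splittings, and Lemma~\ref{lem:osc} gives other subsolutions that converge to it as $r\to0$.

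The $L^2$-norm is lower semicontinuous on $\mathfrak X$, so its points of continuity form a residual set. This set meets every non-empty open subset of $\mathfrak X$ in uncountably many points. Let $z$ be such a point. By Step~1 there are subsolutions $z_i\rightharpoonup z$ with $\int_Ud_0(z_i)\to0$, and the convergence is strong. Since $|\dot z_i|\le\Lambda$, a subsequence converges in $C^0([0,T])$ for a.e.\ $X$. Hence $z(X)\in\mathcal K$ and $z(X)(0)=z_*(X)$ for a.e.\ $X$.

The gradients $\nabla v_i=\dot F_iF_i^{-1}$ and the accelerations are uniformly bounded. Along a subsequence, $v_i$ converges uniformly to a Lipschitz field $v$. The volume-preserving flows $y_i$ converge uniformly to its flow $y$. Thus $S_i$ converges weakly to the field $S$ whose values along $y$ are given by $z$. The momentum balance, written in the form \eqref{mom}, passes to the limit. So $(v,S)$ is a Lipschitz solution with histories $z$.
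\end{proof}

The last argument also shows that weak convergence in $\mathfrak X$ implies uniform convergence of $v$ and weak convergence of $S(t)$ for every $t$.

\subsection{Existence of uncountably many Lipschitz solutions}
It remains to construct seeds. In the first result no classical solution is assumed to exist.

\begin{theorem}\label{thm:torus}
Let $\rho>0$ and $\Omega=\mathbb T^3$. Let $v_0$, $S_0$ and $f$ be smooth, with $\dv v_0=0$. Assume that $S_0$ is unstable at every point, that it has a smooth orthonormal eigenframe, and that
\begin{equation}\label{load}
S_0:\nabla v_0>a_0\kappa^2+b_0\kappa .
\end{equation}
Then there is $T>0$ such that \eqref{sys} has uncountably many Lipschitz solutions on $[0,T]$ with these data.
\end{theorem}

The hypotheses are open among smooth data with $|S_0|=\kappa$. They hold, for instance, for $v_0=A(\sin x_3,\cos x_3,0)$ with $A$ large and $S_0=\kappa(\nabla v_0)\sym/|(\nabla v_0)\sym|$.

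\begin{proof}
Take $U=\mathbb T^3$. Lemma~\ref{lem:crit} provides the frame required in Section~\ref{sec:hist}. For a smooth solenoidal $v$ with $v(0)=v_0$, define a smooth stress $S[v]$ along its flow, for a short time, by $\mathcal S(t,F,t^2,-t^{40}\bar Q)$. By \eqref{lip}, the time derivatives of $S[v]$ at $t=0$ up to order $j$ depend only on those of $v$ up to order $j-1$. Let $\mathbb P$ be the Leray projection, and let
\[
r:=\mathbb P\big(\rho(\partial_tv+v\cdot\nabla v)-\dv S[v]-f\big).
\]
The conditions $\partial_t^jr(0)=0$ determine $\partial_t^{j+1}v(0)$ recursively. Let $v^0$ be the resulting Taylor polynomial of degree $50$, corrected by a function of $t$ of size $O(t^{51})$ so that $\rho\frac{\rm d}{{\rm d}t}\int v^0=\int f$. Then $r$ is smooth, solenoidal, has mean zero, and is $O(t^{50})$. Put
\[
S^0=S[v^0]+2(\nabla\Delta^{-1}r)\sym .
\]
The correction is trace-free and has divergence $r$. Hence $(v^0,S^0)$ satisfies \eqref{weakmom}. By \eqref{lip}, its histories have the form required in case (I) of Assumption~\ref{seed}. Since $\dot m(0)=\dot e(0)=0$, they agree with the plastic response to first order. Therefore $\kappa^2\lambda^{\rm p}(0)=S_0:\nabla v_0-a_0\kappa^2-b_0\kappa>0$. Thus $(v^0,S^0)$ is a seed, and Proposition~\ref{prop:baire} applies.
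\end{proof}

The next result is a converse of Theorem~\ref{thm:unique} that requires instability at only one point.

\begin{theorem}\label{thm:local}
Let $\rho\ge0$, and let $(\tilde v,\tilde S)$ be a Lipschitz solution with force $\tilde f$. Assume that it is smooth near an interior point $(t_0,x_0)$ at which $\tilde\lambda>0$ and $\tilde S$ is unstable. For every sufficiently small ball $U$ around $x_0$ there is $t_1>t_0$ with the following property. Let $\mathcal T$ be the tube swept out by $U$ during $[t_0,t_1]$. For all small $\varepsilon>0$ there is a force $f_\varepsilon$ on $[0,t_1]$ such that
\[
f_\varepsilon-\tilde f\in C^\infty,\qquad\operatorname{supp}(f_\varepsilon-\tilde f)\subset\overline{\mathcal T},\qquad\|f_\varepsilon-\tilde f\|_{C^l}\le C_l\,\varepsilon\quad\text{for all }l,
\]
and there are uncountably many Lipschitz solutions with force $f_\varepsilon$ that agree with $(\tilde v,\tilde S)$ outside $\mathcal T$. With constants independent of $\varepsilon$, they satisfy
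\begin{equation}\label{sqrt}
\|v\|_{L^\infty_tW^{1,\infty}_x}\le C,\qquad\sup_t\|S-\tilde S\|_{L^2}\ge c\sqrt\varepsilon .
\end{equation}
In particular, estimate \eqref{stab} fails at $(\tilde v,\tilde S)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: The seed.} We shift $t_0$ to $0$ and label the particles at this time. Near the given point the solution is in plastic loading. If $U$ is small, a constant vector $N$ satisfies $h(N)>0$ on $\overline U$. The histories of $(\tilde v,\tilde S)$ are their own plastic responses, so $\tilde S=\mathcal S(t,\tilde F,0,0)$.

Choose a smooth $\psi_1$ with values in $[0,1]$ and $\{\psi_1>0\}=U$. Put $\psi=\varepsilon\psi_1$ and, with $m^0$ and $\varrho$ from case (II),
\[
v^0=\tilde v,\qquad S^0=\mathcal S\big(t,\tilde F,\psi m^0,-\psi^2\varrho\,\bar Q\big),\qquad f_\varepsilon=\tilde f-\dv(S^0-\tilde S).
\]
By Lemma~\ref{lem:reg}, $S^0-\tilde S$ is smooth in $(t,X,\varepsilon)$ on a fixed time interval, and it vanishes where $\varepsilon\psi_1=0$. By \eqref{lip}, it vanishes to infinite order at $t=0$. Its extension by zero is therefore smooth, and $f_\varepsilon$ has the stated properties. The pair $(v^0,S^0)$ is a seed for $f_\varepsilon$, with $\lambda^{\rm p}(0)=\tilde\lambda(0)$. The time $T$ and the constants in Proposition~\ref{prop:U} do not depend on $\varepsilon$. Proposition~\ref{prop:baire} gives the solutions and the first bound in \eqref{sqrt}.

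\textbf{Step 2: The lower bound.} We have $\int(t-s)_+\dd\pi(s)=\int_0^t\theta\ge c\,m(t)$. Hence \eqref{mix} and \eqref{unload} give
\begin{equation}\label{drop}
|S^0(T/2)|\le\kappa-c\,\varepsilon\psi_1+C\varepsilon^2 .
\end{equation}
Since $|\tilde S|=\kappa$ in the tube, it follows that $\int\tilde S:(\tilde S-S^0)\dd x\ge2c\varepsilon$ at time $T/2$, for small $\varepsilon$ and a new constant $c$. All solutions that are weakly close enough to the seed thus satisfy, at time $T/2$ and with integrals over the tube,
\[
2c\varepsilon\le2\int\tilde S:(\tilde S-S)\dd x=\int|S-\tilde S|^2+\big(\kappa^2-|S|^2\big)\dd x .
\]
By \eqref{unload}, a particle with $|S(T/2)|<\kappa$ has $\kappa^2-|S(T)|^2\ge c_1T/2$. Along every trajectory in the tube we therefore have $\kappa^2-|S(T/2)|^2\le C|S(T)-\tilde S(T)|^2$. The flow preserves volume, so \eqref{sqrt} follows.
\end{proof}

For homogeneous flows, such as pure or simple shear, the force need not be changed.

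\begin{theorem}\label{thm:hom}
Let $\rho\ge0$ and $f=0$, and let $\Omega$ be any bounded Lipschitz domain. Let $v_0=V=Lx$, where $L$ is trace-free and $L^2$ is symmetric. Let $S_0$ be constant with $|S_0|=\kappa$, and assume \eqref{load}. For a short time there is an analytic solution $(Lx,\tilde S(t))$ with $|\tilde S|=\kappa$.
\begin{itemize}
\item[(i)] If $S_0$ is stable and $\rho>0$, it is the only Lipschitz solution for a short time.
\item[(ii)] If $S_0$ is unstable, then there are $T>0$ and uncountably many further Lipschitz solutions on $[0,T]$ with the same data, whose mean stress at time $T/2$ has modulus less than $\kappa$.
\end{itemize}
\end{theorem}
\begin{proof}
The acceleration $L^2x$ is a gradient, and $\tilde S$ solves an analytic ordinary differential equation on the yield surface with $\tilde\lambda>0$. Part (i) follows from Theorem~\ref{thm:unique}. For (ii), use the seed from the previous proof with $U=\Omega$ and $\psi_1=1$. Then $S^0$ depends only on $t$, so the force is unchanged. Proposition~\ref{prop:baire} and \eqref{drop}, with $\varepsilon$ small, give the claim.
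\end{proof}

Every stress on the yield surface occurs in Theorem~\ref{thm:hom}, since one may take for $L$ a large multiple of $S_0$.

\begin{remark}
(1) For $\nu>0$, the term $(S-\tilde S):[(\nabla v-\nabla\tilde v)\skw,\tilde S]$ is absorbed by the viscous dissipation, which leads to the weight used in \cite{CLT}. Theorem~\ref{thm:hom} shows that the degeneration of this weight as $\nu\to0$ is a property of the model. For $\nu=0$, no notion of solution that contains all Lipschitz solutions can have the weak-strong uniqueness property.

(2) Every solution constructed above also solves \eqref{sys} with $\gamma=0$ and any $\nu>0$, for the force $f-2\nu\dv(\nabla v)\sym$. This force differs from $f$ by $O(\nu)$ in $L^\infty_tH^{-1}_x$. Thus all these solutions are vanishing viscosity limits with strongly convergent data.

(3) The change of the force in Theorem~\ref{thm:local} cannot be omitted in general if the solutions are to agree outside $\mathcal T$. Let $\rho=0$, let $\tilde S$ be homogeneous, and suppose that the forces agree. Testing with a solenoidal field that equals $\tilde Sx$ on the tube gives $\int(S-\tilde S):\tilde S\dd x=0$. Since $|S|\le|\tilde S|$, this forces $S=\tilde S$.
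\end{remark}

\end{document}
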